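\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Di}{\mathsf D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Best possible layered coverings and quantizers in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The width of a periodic point set counts the states that must be passed from one
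coordinate to the next in order to describe it. We determine, asymptotically in
$S$, the best quantizers and the thinnest high-dimensional sphere coverings of
width $S$. They satisfy $2\pi eG=\exp((\pi^2/2+o(1))/\ln^2S)$ and
$\Theta^{1/n}=\exp((\pi^2/4+o(1))/\ln^2S)$. The lower bounds hold for all periodic
sets, and lattices attain them. We also construct, in deterministic polynomial
time, periodic coverings of $\R^n$ of density $\exp(O(n^{1/3}\ln^{2/3}n))$.
\end{abstract}

\maketitle

\section{Introduction}

In 2026 Ahrend and Dutour Sikiri\'c \cite{ADS} improved on the best known lattice
coverings in dimensions six and seven, and on the best known lattice quantizers in
dimensions five and six. Their point sets $\Di_n^+(g;\alpha)$ arise from
\[
  \Di_n\cup\bigl((\tfrac12,\dots,\tfrac12,g)+\Di_n\bigr),
  \qquad
  \Di_n=\Bigl\{x\in\Z^n:\sum_i x_i\in2\Z\Bigr\},
\]
by rescaling the last coordinate. They are stacks of layers, and only four kinds of
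layers occur. The authors ask what similar constructions can achieve in higher
dimensions. In this paper we answer this question asymptotically, for all
constructions by layers at once.

We say that $X\subset\R^n$ has \emph{width at most $S$} if for every $0<j<n$ it is
a union of at most $S$ products:
\begin{equation}\label{eq:width}
  X=\bigcup_{i\le S}A_i\times B_i,\qquad A_i\subset\R^j,\quad B_i\subset\R^{n-j}.
\end{equation}
The sets $\Di_n^+(g;\alpha)$ have width at most four. Any set described by a trellis
with $S$ states has width at most $S$. This includes the trellis-coded quantizers
used in practice, for which $S$ governs the cost of finding a nearest point.

Let $G$ be the normalized second moment and $\Theta$ the covering density.
Without a restriction on the width, the optimal values of $2\pi eG$ and
$\Theta^{1/n}$ tend to $1$ as $n\to\infty$. Our main result gives the price of
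the restriction, with the sharp constant.

\begin{theorem}\label{thm:main}
For every $\eps>0$ and all sufficiently large $S$ the following holds.
\begin{enumerate}
\item[(a)] In every dimension $n$, every periodic set $X$ of width at most $S$
satisfies
\[
  2\pi eG(X)\ge\exp\frac{\pi^2/2-\eps}{\ln^2S},
  \qquad
  \Theta(X)\ge\frac1{3\sqrt n}\exp\frac{(\pi^2/4-\eps)n}{\ln^2S}.
\]
\item[(b)] In every sufficiently large dimension $n$ there is a lattice $L$ of width
at most $S$ with
\[
  2\pi eG(L)\le\exp\frac{\pi^2/2+\eps}{\ln^2S},
  \qquad
  \Theta(L)\le\exp\frac{(\pi^2/4+\eps)n}{\ln^2S}.
\]
\end{enumerate}
\end{theorem}

This has the following consequences.
\begin{itemize}
\item No family of bounded width is competitive in high dimensions. A covering
of polynomial density needs width at least $\exp(c\sqrt{n/\ln n})$.
\item At a given large width, non-lattices have no advantage over lattices to
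leading order.
\item At a given large width, the worst-case error can be made as small as the
average error to leading order.
\end{itemize}

The lattices in Theorem~\ref{thm:main} are obtained by a probabilistic argument, as
are all known coverings of polynomial density. Leaving the class of lattices lets
us remove the randomness, at a width that grows with $n$.

\begin{theorem}\label{thm:explicit}
For all large $n$ there is a periodic set $X\subset\R^n$ with
\[
  \Theta(X)\le\exp\bigl(O(n^{1/3}\ln^{2/3}n)\bigr)
\]
which is explicit in the following sense. It is a disjoint union of translates of
lattices, indexed by some of the integers $0\le s<N$. Given $n$ and $s$, a
deterministic algorithm decides in time polynomial in $n$ whether $s$ occurs, and if
so returns a basis and a translation vector. Membership in $X$ can be tested in
polynomial time. Both $N$ and the width of $X$ are at most
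$\exp(O(n^{1/3}\ln^{2/3}n))$.
\end{theorem}

By Theorem~\ref{thm:main}(a), no set obeying this bound on the width can improve
the bound on $\ln\Theta$ by more than a factor $O(\ln^2n)$.
Theorem~\ref{thm:explicit} does fall short of the polynomial density that is known
to exist. Both theorems are asymptotic, and they do not decide the
low-dimensional questions of \cite{ADS}.

Section~\ref{sec:op} recalls the two problems and the earlier work, and
Section~\ref{sec:width} collects elementary properties of the width. The two parts
of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:lower}
and~\ref{sec:upper}. Both rest on one picture: the squared error, summed coordinate
by coordinate, is a random walk, and $S$ states confine this walk to a strip of
width $\ln S$. Section~\ref{sec:explicit} contains the explicit coverings.

\section{Optimization problems}\label{sec:op}

A periodic set $X\subset\R^n$ is a finite union of translates of a lattice of full
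rank. Write $\dens X$ for its number of points per unit volume, $\mu(X)$ for its
covering radius, and $B^n$ for the unit ball. Then
\[
  \Theta(X)=\mu(X)^n\vol B^n\dens X,
  \qquad
  G(X)=\frac{(\dens X)^{2/n}}{n}\,\E\dist(y,X)^2,
\]
where $y$ is uniform in a period cell. The mean of $\dist(y,X)^2$ is at most
$\mu(X)^2$, and $\Gamma(a+1)\le3\sqrt a\,(a/e)^a$ for $a\ge\frac12$. Hence
\begin{equation}\label{eq:GTheta}
  \Theta(X)\ge\frac{(2\pi eG(X))^{n/2}}{3\sqrt n}.
\end{equation}

The optimal covering density is at least of order $n$, by Coxeter, Few and Rogers
\cite{CFR}. It is at most of order $n\ln n$, by Rogers \cite{Rog57}; see
\cite{Dum,BGLPS} for the best constant. For lattices the order $n\ln n$ was reached
only recently \cite{LL,OAI}. In dimension six Garber \cite{Gar} has determined the
thinnest lattice covering, so the six-dimensional covering of \cite{ADS} is thinner
than every lattice covering.

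Explicit coverings are far behind these bounds. The classical ones, which go back to
Davenport \cite{Dav}, have density exponential in $n$; see \cite[Chap.~2]{CS}.
Products of low-dimensional coverings found by exhaustive search, as used for codes
in \cite{Dan}, give density $\exp(n^{1-o(1)})$. We know of no earlier
polynomial-time construction with density $\exp(n^{1-c})$ for a constant $c>0$.

The optimal normalized second moment tends to $1/(2\pi e)$, by Zador \cite{Zad},
and the same holds among lattices \cite{ZF}. Trellis codes approach the
information-theoretic limit as the number of states grows, by Viterbi and Omura
\cite{VO}. They were made practical by Marcellin and Fischer \cite{MF}. The best
rate of convergence we know of is $O(1/\ln S)$, obtained for memoryless sources by
Yang and Zhang \cite{YZ}, and we know of no earlier matching lower bound for
arbitrary trellises. For the packing problem the relation between width and density
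was studied by Forney \cite{For} and by Tarokh and Blake \cite{TB}.

A correction of the form $\pi^2/\ln^2S$ is familiar from another subject. Brunet and
Derrida \cite{BD} predicted it for the speed of a branching random walk in which
only the $S$ best particles survive, and B\'erard and Gou\'er\'e \cite{BG} proved it.
The idea of confining a walk to a strip comes from there, and the small deviation
estimate behind it is Mogulskii's \cite{Mog}. Those results concern one random
model, whereas Theorem~\ref{thm:main}(a) has to hold for every point set.

We fix some notation. For a scale $\sigma>0$ and $z\in\R^k$ put
\[
  u(z)=\pi\|z\|^2/\sigma^2,\qquad \varphi(z)=\sigma^{-k}e^{-u(z)}.
\]
Under the Gaussian density $\varphi$ the variables $u(z_i)$ are independent, with
mean $\frac12$ and variance $\frac12$. Their law does not depend on $\sigma$. We use
\begin{equation}\label{eq:basic}
  \vol\{z\in\R^k:u(z)\le U\}\le\sigma^ke^{U},
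  \qquad
  \sigma\le\sum_{z\in\Z}e^{-u(z)}\le\sigma+1.
\end{equation}
The first bound holds because $\int\varphi=1$. The other two follow from Poisson
summation and from comparison with the integral. Rounding a point of $\R^k$ to
$\Z^k$ changes $\sqrt u$ by at most $\sqrt{\pi k}/(2\sigma)$. Finally, $z_I$ denotes
the restriction of $z$ to a set $I$ of coordinates. Intervals of coordinates are
intervals of integers.

\section{Point sets of bounded width}\label{sec:width}

Translations preserve the width. The width of a union is at most the sum of the
widths. The width of a Cartesian product is at most the largest width of a factor.

\begin{lemma}\label{lem:checks}
Let $X=\{x\in\Z^n:Mx\equiv b\pmod q\}$ for an integer matrix $M$. Suppose that for
every $j$ at most $k$ rows of $M$ have nonzero entries both in $[1,j]$ and in
$(j,n]$. Then $X$ has width at most $q^k$.
\end{lemma}

\begin{proof}
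Sort the points $x=(x',x'')\in X$, $x'\in\Z^j$, by the residue of $M(x',0)$. Each
class is a product. A row supported on one side only has a prescribed residue, so
there are at most $q^k$ classes.
\end{proof}

\begin{lemma}\label{lem:list}
Let $X$ be periodic of width at most $S$. If $y$ has a unique nearest point $w\in X$,
then $w_{[1,j]}$ belongs to a set of at most $S$ points that depends only on
$y_{[1,j]}$.
\end{lemma}

\begin{proof}
Suppose that $w\in A_i\times B_i$ in \eqref{eq:width}. Replacing $w_{[1,j]}$ by
another point of $A_i$ gives a point of $X$. So $w_{[1,j]}$ is the unique point of
$A_i$ nearest to $y_{[1,j]}$.
\end{proof}

\section{The lower bound}\label{sec:lower}

Let $Y$ be uniform in the cube $[0,T]^n$. Let $W\in\R^n$ be a function of $Y$ with
finitely many values, and let $H(W)$ be its entropy. We call $W$
\emph{$S$-sequential} if for every $j$ the conditional law of $W_{[1,j]}$ given
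$Y_{[1,j]}$ almost surely has at most $S$ atoms. By Lemma~\ref{lem:list}, the nearest
point in a set of width at most $S$ is $S$-sequential. Put $\nu=\ln S$.

\begin{proposition}\label{prop:lower}
Fix $K\ge1$. For all large $\nu$ there is an integer $m=(K+o(1))\nu^2$ such that, for
all $n$, $T$, $\sigma$ and every $S$-sequential $W$,
\[
  D:=H(W)+n\ln(\sigma/T)+\E\,u(Y-W)\ \ge\
  \Bigl\lfloor\frac nm\Bigr\rfloor\Bigl(\frac{\pi^2K}4-2\Bigr).
\]
\end{proposition}

\begin{proof}
We first choose $m$. Let $B_t$ be a Brownian motion with variance $t/2$. The
eigenfunction expansion on an interval of length one gives
\[
  \Prob\bigl(|B_t|\le\tfrac12\text{ for all }t\le K\bigr)\le\tfrac4\pi e^{-\pi^2K/4}.
\]
By continuity of the paths we can fix an integer $r$ and $\eps>0$ with
\[
  \Prob\bigl(|B_{iK/r}|\le\tfrac12+\eps\text{ for }i=1,\dots,r\bigr)
  <2e^{-\pi^2K/4}.
\]
By Anderson's inequality \cite{And}, a centered Gaussian vector lies in a translate of
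a centered box with at most the probability that it lies in the box itself. So the
bound persists when the $r$ intervals are translated independently of each other.

Put $g=\lceil K\nu^2/r\rceil$ and $m=rg$. Let $z\in\R^m$ have density $\varphi$. By
the central limit theorem the vector
$\bigl((u(z_{[1,ig]})-ig/2)/\nu\bigr)_{i\le r}$ converges in law to
$(B_{iK/r})_{i\le r}$. The limit has a continuous distribution function, so the
convergence is uniform over boxes. Thus for large $\nu$ and any intervals
$J_1,\dots,J_r\subset\R$ of length $(1+2\eps)\nu$,
\begin{equation}\label{eq:strip}
  \Prob\bigl(u(z_{[1,ig]})\in J_i\text{ for }i=1,\dots,r\bigr)\le2e^{-\pi^2K/4}.
\end{equation}

Now put $Z=Y-W$, and write $f(\cdot\mid\cdot)$ for conditional densities. Given $W$,
the point $Y$ is uniform on a set of volume $T^n$ times the probability of that value
of $W$. Therefore
\[
  D=\E\ln\frac{f(Z\mid W)}{\varphi(Z)}
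\]
is a conditional relative entropy. We use the standard properties of relative
entropy \cite{CT}. By the chain rule, $D$ is at least the sum of the terms
\[
  D_a=\E\ln\frac{f(Z_{(a,a+m]}\mid W,Y_{[1,a]})}{\varphi(Z_{(a,a+m]})},
  \qquad a=0,m,\dots,(\lfloor n/m\rfloor-1)m.
\]
It suffices to show that $D_a\ge\pi^2K/4-2$. We may assume that $D_a\le3K$.

For $a<j\le a+m$ define
\[
  I_j=-\ln\Prob(W_{[1,j]}\mid Y_{[1,j]}),
  \qquad
  R_j=\ln\frac{f(Z_{(a,j]}\mid W_{[1,j]},Y_{[1,a]})}{\varphi(Z_{(a,j]})},
\]
where conditional laws are evaluated at the realized values. The vector $Y_{(a,j]}$
is uniform and independent of $Y_{[1,a]}$. Hence Bayes' formula reads
\[
  \Prob(W_{[1,j]}\mid Y_{[1,j]})
  =\Prob(W_{[1,j]}\mid Y_{[1,a]})\;T^{j-a}\,f(Z_{(a,j]}\mid W_{[1,j]},Y_{[1,a]}).
\]
Taking logarithms gives
\begin{equation}\label{eq:key}
  u(Z_{(a,j]})+c_j=I_j+R_j,
  \qquad
  c_j=(j-a)\ln(\sigma/T)-\ln\Prob(W_{[1,j]}\mid Y_{[1,a]}).
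\end{equation}
The point of this identity is that $c_j$ is a function of $(W,Y_{[1,a]})$.

We have $I_j\ge0$. Since $W$ is $S$-sequential,
$\Prob(I_j>\nu+t)\le Se^{-\nu-t}=e^{-t}$, so $\E(I_j-\nu)^+\le1$. Next, $\E R_j$ is
obtained from $D_a$ by dropping coordinates and conditioning on less. Therefore
$\E R_j\le D_a$, by monotonicity and convexity of relative entropy. From
$\E e^{-R_j}\le1$ we get $\Prob(R_j<-t)\le e^{-t}$, and so $\E|R_j|\le D_a+2$. With
\eqref{eq:key} this yields
\[
  \E\dist\bigl(u(Z_{(a,j]})+c_j,\ [0,\nu]\bigr)\le D_a+3\le3K+3.
\]

Let $\mathcal E$ be the event that $u(Z_{(a,j]})+c_j\in[-\eps\nu,(1+\eps)\nu]$ for
$j=a+g,a+2g,\dots,a+rg$. By Markov's inequality,
$\Prob(\mathcal E)\ge1-r(3K+3)/(\eps\nu)$. Now keep the law of $(W,Y_{[1,a]})$, and
replace $Z_{(a,a+m]}$ by an independent vector with density $\varphi$. Under this
second law $\mathcal E$ has probability at most $2e^{-\pi^2K/4}$, by
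\eqref{eq:strip}. The relative entropy of the first law with respect to the second is
$D_a$. Applying the data processing inequality to the indicator of $\mathcal E$ gives
\[
  D_a\ge\Prob(\mathcal E)\Bigl(\frac{\pi^2K}4-\ln2\Bigr)-\ln2\ge\frac{\pi^2K}4-2
\]
for large $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $W$ be the point of $X$ nearest to $Y$, and choose
$\sigma^2=2\pi G(X)(\dens X)^{-2/n}$. As $T\to\infty$, the number of values of $W$ is
at most $(1+o(1))T^n\dens X$, and $\E\,u(Y-W)\to n/2$. So
Proposition~\ref{prop:lower} gives
\[
  \frac n2\ln(2\pi eG(X))\ge
  \Bigl\lfloor\frac nm\Bigr\rfloor\Bigl(\frac{\pi^2K}4-2\Bigr).
\]
The Cartesian powers of $X$ have the same $G$ and width at most $S$. Applying the
inequality to them removes the rounding:
\[
  \ln(2\pi eG(X))\ge\frac{\pi^2/2-4/K-o(1)}{\nu^2},
\]
where $o(1)$ depends only on $K$ and $\nu$. Taking $K$ large proves the first
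claim. The second follows from \eqref{eq:GTheta}.
\end{proof}

\begin{remark}
Proposition~\ref{prop:lower} assumes nothing about the point set. It applies to
every search that reads the coordinates in order and keeps at most $S$ candidates,
on any lattice and in any orthonormal basis. It also applies when the rate is
measured by entropy instead of by the number of points.
\end{remark}

\section{Lattices attaining the bound}\label{sec:upper}

Fix $0<\eps<\frac14$. In this section $\nu$ is a large parameter, and implied
constants may depend on $\eps$. Put $\sigma=\nu^3$, choose a prime $q$ with
$\nu^4<q\le2\nu^4$, and put $\Lambda=\ln q$. We construct in turn a set of error
vectors, a lattice that covers almost all points, and a lattice that covers all
points.

\begin{lemma}\label{lem:region}
There are an integer $d$ of order $\nu^2\ln^2\nu$, a number $E$ with
$|E-d/2|\le\eps\nu$, and a set $\Omega\subset\R^d$ with the following properties.
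Every $y\in\Omega$ satisfies
\[
  |u(y_{[1,j]})-j/2|\le\nu/2\quad(j\le d),\qquad
  |u(y)-d/2|\le\eps\nu,\qquad E\le u(y)\le E+1,
\]
and $\Delta:=-\ln\int_\Omega\varphi$ is at most $(\pi^2/4+2\eps)d/\nu^2$.
\end{lemma}

\begin{proof}
Start a Brownian motion with variance $t/2$ anywhere in $[-\eps,\eps]$. Consider the
event that it stays in $(-\frac12,\frac12)$ until time $K$ and ends in
$(-\eps,\eps)$. By the eigenfunction expansion this has probability at least
$c\,e^{-\pi^2K/4}$ for large $K$, with $c>0$ depending only on $\eps$. Fix $K$ so large
that this is at least $2e^{-(\pi^2/4+\eps)K}$.

By Donsker's theorem, for large $\nu$ the walk $(u(y_{[1,j]})-j/2)/\nu$ does the same
in $\lceil K\nu^2\rceil$ steps with probability at least $e^{-(\pi^2/4+\eps)K}$,
uniformly in the starting point. Put $d=\lceil\ln^2\nu\rceil\lceil K\nu^2\rceil$. By
the Markov property the first two conditions hold with probability at least
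$\exp(-(\pi^2/4+\eps)d/\nu^2)$. At most $\nu$ unit intervals cover the remaining range
of $u(y)$. Choosing the most likely one costs $\ln\nu=o(d/\nu^2)$.
\end{proof}

Let $A_0\subset\Z^d$ be obtained by rounding the points of $\Omega$, and define $h$ by
\[
  dh=d\ln\sigma+E-\Delta .
\]
Since $\varphi\le\sigma^{-d}e^{-E}$ on $\Omega$, we have
$|A_0|\ge\vol\Omega\ge e^{dh}$. Also $h=\ln\sigma+\frac12+o(1)$, so $0<h<\Lambda$.
As $d/\sigma\to0$, rounding changes $u(y_J)$ by at most $1$ for every set $J$ of
coordinates. In particular every $z\in A_0$ has $u(z)\le E+2$, and its entries have
absolute value less than $q/2$.

Put $k=\lceil\nu\rceil$, $m=kd$ and $A=A_0^k\subset\Z^m$. We call the $k$ groups of $d$
coordinates \emph{segments}.

\begin{lemma}\label{lem:agree}
Let $z\in A$, and let $I_1,\dots,I_s\subset[1,m]$ be disjoint intervals. A uniformly
random $z'\in A$ agrees with $z$ on all of them with probability at most
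\[
  \prod_{i=1}^s\exp\bigl(-|I_i|h+(1+4\eps)\nu\bigr).
\]
\end{lemma}

\begin{proof}
The segments of $z'$ are independent. A segment contained in one of the intervals
contributes the factor $1/|A_0|\le e^{-dh}$.

At most $2s$ other segments meet the intervals. Let $J$ be the part of such a segment
that they cover. By \eqref{eq:basic}, the number of points of $A_0$ that agree with $z$
on $J$ is at most
\[
  \sum_{v\in\Z^{d-|J|}}e^{E+2-u(z_J)-u(v)}\le e^{E+3-u(z_J)}\sigma^{d-|J|}.
\]
So this segment contributes at most $e^{\Delta+3}\sigma^{-|J|}e^{-u(z_J)}$.

After its complete segments are removed, an interval $I_i$ leaves either one piece
inside a segment, or at most a final piece of one segment and an initial piece of
another. Let $P$ be what is left. In both cases Lemma~\ref{lem:region} gives
$u(z_P)\ge|P|/2-(1+\eps)\nu-2$. Moreover $h\le\ln\sigma+\frac12+\eps\nu/d$ and
$|P|\le2d$. Hence
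\[
  \sigma^{-|P|}e^{-u(z_P)}\le\exp\bigl(-|P|h+(1+3\eps)\nu+2\bigr).
\]
Multiply all contributions, and use $\Delta=O(\ln^2\nu)$.
\end{proof}

Put $b=\lceil(1+5\eps)\nu/h\rceil$ and $s_t=\lfloor t\Lambda/h\rfloor$ for
$t=0,1,2,\dots$. Consider the \emph{windows} $(s_t,s_t+b]$ that are contained in
$[1,m]$. Their number $r$ satisfies
\begin{equation}\label{eq:r}
  r\Lambda\ge(m-b)h.
\end{equation}
Among any $c$ consecutive integers there are at most $ch/\Lambda+1$ of the $s_t$.

\begin{lemma}\label{lem:almost}
There is a lattice $L$ with $q\Z^m\subset L\subset\Z^m$, of density $q^{-r}$ and width
at most $qe^{(1+5\eps)\nu}$, such that $A+L$ contains all but a fraction
$\delta=2m^2q^2e^{-\eps\nu}$ of $\Z^m$.
\end{lemma}

\begin{proof}
Let $M$ be an $r\times m$ matrix over $\F_q$ with one row for each window. The entries
of a row are independent and uniform in its window, and zero elsewhere. Let $L$ be
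the set of integer vectors in the kernel of $M$. At most $(b-1)h/\Lambda+1$ windows
cross any given cut, so the bound on the width follows from Lemma~\ref{lem:checks}.

For an interval $I$ with $|I|\ge b$, let $N(I)$ be the number of windows contained in
$I$. Then $N(I)\le(|I|-b+1)h/\Lambda+1$, and therefore
\[
  q^{N(I)}\le q^2\exp\bigl(|I|h-(1+5\eps)\nu\bigr).
\]
Entries of vectors in $A$ that agree modulo $q$ are equal. So for $z,z'\in A$,
\[
  \Prob_M(Mz=Mz')=q^{-r}\prod_Iq^{N(I)},
\]
where $I$ runs over the maximal intervals of length at least $b$ on which $z$ and $z'$
agree. Now let $z$ and $z'$ be independent and uniform in $A$. We bound the mean of
the product by summing over all families of disjoint intervals of length at least
$b$. There are at most $m^2$ intervals, so Lemma~\ref{lem:agree} gives
\[
  \Prob_{M,z,z'}(Mz=Mz')\le q^{-r}\sum_{s\ge0}\bigl(m^2q^2e^{-\eps\nu}\bigr)^s
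  \le(1+\delta)q^{-r}.
\]
Fix a matrix $M$ for which $\Prob_{z,z'}(Mz=Mz')\le(1+\delta)q^{-r}$. By the
Cauchy--Schwarz inequality, $|MA|\ge(1-\delta)q^r$. In particular $M$ has rank $r$,
and the remaining claims follow.
\end{proof}

To pass from almost all points to all points, we glue many copies of $L$ along the
diagonal, as Davenport \cite{Dav} did. Only a few glue vectors may be used, since each
of them increases the width. We find them by a variant of the doubling argument of
Rogers \cite{Rog59}.

\begin{lemma}\label{lem:double}
Let $\Gamma$ be a finite abelian group, and let $f\colon\Gamma\to[0,C]$ have mean
$\bar f$, where $C\ge1$. If $2^p\ge C^2\ln|\Gamma|$, then there are
$a_1,\dots,a_p\in\Gamma$ such that
\[
  2^{-p}\sum_{J\subset\{1,\dots,p\}}f\Bigl(y+\sum_{i\in J}a_i\Bigr)\le\bar f+2
  \qquad\text{for all }y\in\Gamma.
\]
\end{lemma}

\begin{proof}
Put $\lambda=C^{-2}$, $F_0=e^{\lambda f}$ and $F_i(y)=F_{i-1}(y)F_{i-1}(y+a_i)$. For
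uniformly random $a_i$ the expected mean of $F_i$ is $\bar F_{i-1}^2$. So we can choose
$a_i$ with $\bar F_i\le\bar F_{i-1}^2$. Then $\max F_p\le|\Gamma|\bar F_0^{2^p}$. From
$e^x\le1+x+x^2$ on $[0,1]$ we get $\ln\bar F_0\le\lambda\bar f+\lambda$. Take
logarithms and divide by $\lambda2^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $\Gamma=\Z^m/q\Z^m$ and $f(y)=\min_{x\in L}u(y-x)$. Then
$f\le\pi mq^2/(4\sigma^2)\le\nu^6$. Lemma~\ref{lem:almost} gives
$\bar f\le k(E+2)+1$. Apply Lemma~\ref{lem:double} with $p=O(\ln\nu)$, and lift the
$a_i$ to $\Z^m$. For $n=\ell m+t$ with $0\le t<m$, put
\[
  L_n=\Bigl(L^\ell+\sum_{i=1}^p\Z\,(a_i,\dots,a_i)\Bigr)\times\Z^t .
\]
This lattice is a union of at most $q^p$ translates of $L^\ell\times\Z^t$. Its density
is therefore at most $q^{p-r\ell}$. Its width is at most
$q^{p+1}e^{(1+5\eps)\nu}\le e^{(1+6\eps)\nu}$, because $p\Lambda=O(\ln^2\nu)$.

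Let $y_1,\dots,y_\ell\in\Z^m$. By averaging over $J$, one set $J$ satisfies
\[
  \sum_{j=1}^\ell f\Bigl(y_j+\sum_{i\in J}a_i\Bigr)\le\ell(kE+2k+3)\le n.
\]
After allowing for rounding, every $y\in\R^n$ has a point $x\in L_n$ with
$u(y-x)\le\ell(kE+2k+3)+2n/\sigma$. By \eqref{eq:basic},
\[
  \ln\Theta(L_n)\le n\ln\sigma+\ell(kE+2k+3)+2n/\sigma+(p-r\ell)\Lambda.
\]
By \eqref{eq:r} we have $r\Lambda\ge k(d\ln\sigma+E-\Delta)-bh$, and $bh=O(k)$. Hence
\[
  \limsup_{n\to\infty}\frac{\ln\Theta(L_n)}n
  \le\frac{\Delta+O(1)}d+\frac2\sigma
  \le\frac{\pi^2/4+3\eps}{\nu^2}.
\]
Take $\nu=\ln S/(1+6\eps)$. As $\eps$ was arbitrary, this proves the bound on $\Theta$.
The bound on $G$ follows from \eqref{eq:GTheta}.
\end{proof}

\section{Explicit coverings}\label{sec:explicit}

We now arrange the parity checks in a binary tree and use the same checks at all
nodes of one level, as in Nisan's generator \cite{Nis}. Then there are so few choices
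that we can take the union over all of them. The good choice may depend on the point
to be covered.

Let $n$ be large. Put $\sigma=n^2$, let $q$ be the least prime above $n^{12}$, and put
$\Lambda=\ln q$. Let $m$ be a power of two within a factor of two of
$n^{2/3}\ln^{1/3}n$. Throughout this section $d$ ranges over $1,2,4,\dots,m$. Put
\[
  \eta_d=\frac{d(\ln\sigma+\frac12)}\Lambda,\qquad w_d=\sqrt{2d\Lambda}+4\Lambda.
\]
Choose an integer in $(\eta_d-w_d/\Lambda-3,\ \eta_d-w_d/\Lambda-1]$, and let $r_d$ be
its positive part. Define $t_d$ in the same way from $(\eta_d-3,\ \eta_d-1]$. These
intervals have length two, so a computation with bounded precision suffices. From
$\eta_{2d}=2\eta_d\le d$ and $2w_d-w_{2d}\ge4\Lambda$ we obtain
\[
  r_1=0,\qquad r_{2d}\ge2r_d,\qquad r_d\le t_d\le d-1.
\]
The differences $r_{2d}-2r_d$ and $t_d-r_d$ are $O(w_d/\Lambda)$.

For $k\ge1$ we define a family $\mathcal H(d,k)$ of $q^{3k+2}$ affine maps
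$\F_q^d\to\F_q^k$. Identify $\F_q^{k+1}$ with the field $\F$ of order $q^{k+1}$. This
can be done deterministically in time polynomial in $q$ and $k$ \cite{Sho}. Cut $x$
into pieces $x^{(0)},x^{(1)},\ldots\in\F$, padding with zeros. For $a,c\in\F$ and
$b\in\F_q^k$, let $h(x)$ be $b$ plus the first $k$ coordinates of
$c\sum_ix^{(i)}a^i$. For $k=0$ the family consists of the zero map.

\begin{lemma}\label{lem:hash}
Give the points of $\F_q^d$ weights in $[0,A]$ with sum $M$. For a uniformly random
$h\in\mathcal H(d,k)$, let $V$ be $q^k$ times the total weight of the zeros of $h$. Then
$\E V=M$ and $\Var V\le q^kAM+(d/q)M^2$.
\end{lemma}

\begin{proof}
Because of $b$, each point is a zero with probability $q^{-k}$. If $x\ne x'$, then
$\sum_i(x-x')^{(i)}a^i$ vanishes for at most $d$ values of $a$. For all other $a$, its
product with $c$ is uniform. So both points are zeros with probability at most
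$q^{-2k}(1+d/q)$.
\end{proof}

A \emph{seed} is a choice of $h_d\in\mathcal H(d,r_d-2r_{d/2})$ for each $d\ge2$, and of
$g_d\in\mathcal H(d,t_d-r_d)$ for each $d$. The number $N$ of seeds satisfies
\begin{equation}\label{eq:N}
  \ln N=O\Bigl(\sum_dw_d\Bigr)=O\bigl(n^{1/3}\ln^{2/3}n\bigr).
\end{equation}
We number the seeds by $s=0,\dots,N-1$. A seed defines subsets of $\Z^d$ by
\[
  P_1=\Z,\qquad P_d=\{x\in P_{d/2}\times P_{d/2}:h_d(x)=0\},\qquad
  Q_d=\{x\in P_d:g_d(x)=0\}.
\]
It is \emph{regular} if $\dens P_d=q^{-r_d}$ and $\dens Q_d=q^{-t_d}$ for all $d$. This
can be checked by Gaussian elimination.

Divide $[1,n]$ into $\lfloor n/m\rfloor$ blocks of length $m$, followed by one block for
each nonzero binary digit of the remainder. The number of blocks is $B=O(n/m)$. Let
$X_s\subset\Z^n$ be the product of the sets $Q_d$ over the blocks, and put
\[
  X=\bigcup_{s\text{ regular}}\Bigl(X_s+\frac sNe_1\Bigr).
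\]
Each $X_s$ is a translate of a lattice containing $q\Z^n$. The shifts make the union
disjoint, and they allow $s$ to be read off from any point of $X$.

Let $p(z)$ be the probability distribution on $\Z^d$ proportional to $e^{-u(z)}$. By
\eqref{eq:basic},
\begin{equation}\label{eq:p}
  (\sigma+1)^{-d}e^{-u(z)}\le p(z)\le\sigma^{-d}e^{-u(z)}.
\end{equation}

\begin{lemma}\label{lem:gauss}
There is an absolute constant $c>0$ such that, under $p$,
\[
  \Prob\bigl(|u(z)-d/2|>w_d\bigr)\le6/q,
  \qquad
  \Prob\bigl(d/2\le u(z)\le d/2+2\bigr)\ge c/\sqrt d.
\]
\end{lemma}

\begin{proof}
For $|\lambda|\le\frac12$, \eqref{eq:basic} gives
$\E e^{\lambda u}\le(1-\lambda)^{-d/2}(1+2/\sigma)^d$. Hence
$\E e^{\lambda(u-d/2)}\le e^{1+\lambda^2d/2}$. Markov's inequality with
$\lambda=\pm\min(\frac12,\sqrt{2\Lambda/d})$ bounds each tail by $e/q$.

The shell $d/2+\frac12\le u\le d/2+\frac32$ in $\R^d$ has volume at least
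$c'\sigma^de^{d/2}/\sqrt d$, by Stirling's formula. Its points round to integer points
with $d/2\le u\le d/2+2$. Now apply \eqref{eq:p}.
\end{proof}

\begin{lemma}\label{lem:cover}
For every $y\in\Z^n$ there are a regular seed $s$ and a point $x\in X_s$ with
$u(x-y)\le n/2+2B$.
\end{lemma}

\begin{proof}
We show that a random seed works with probability $1-o(1)$. We reveal
$h_2,h_4,\dots,h_m$ in this order, and then the maps $g_d$.

\emph{Regularity.} Suppose that $P_{d/2}$ has the right density. The number of zeros of
$h_d$ in $P_{d/2}\times P_{d/2}$ modulo $q$ has mean $q^{d-r_d}\ge q$. If it differs
from its mean, then it is zero or at least $q$ times the mean. By
Lemma~\ref{lem:hash} and Chebyshev's inequality, this has probability at most
$(d+1)/q$. The same argument applies to $g_d$. So the seed is regular with probability
$1-o(1)$.

\emph{Lists.} A \emph{node} is an interval obtained from a block by repeated halving.
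For a node $I$ of length $d$, call $x\in\Z^d$ \emph{admissible} if
$|u(x-y_I)-d/2|\le w_d$. Admissible points are distinct modulo $q$, and
$\|x-y_I\|^2$ takes at most $n^5$ values on them. We define lists $F_I\subset P_d$. For
$d=1$ take all admissible points. If $I$ has halves $I'$ and $I''$, take the admissible
zeros of $h_d$ in $F_{I'}\times F_{I''}$. Define a measure on the integers by
\[
  \mu_I(j)=q^{r_d}\sum_{x\in F_I,\ \|x-y_I\|^2=j}p(x-y_I).
\]
Let $\pi_d$ be the law of $\|z\|^2$ under $p$, and put $\delta_I=\|\mu_I-\pi_d\|_1$. We
claim that with probability $1-o(1)$ all nodes satisfy
\begin{equation}\label{eq:delta}
  1+\delta_I\le(1+2n^{-2})^{2d-1}.
\end{equation}
In particular $\delta_I\le5/n$.

For $d=1$ this follows from Lemma~\ref{lem:gauss}. Suppose that it holds for $I'$ and
$I''$. Let $\tilde\mu$ be the restriction of $\mu_{I'}*\mu_{I''}$ to the admissible
values of $j$. Its total mass is at most $2$. Since $\pi_d=\pi_{d/2}*\pi_{d/2}$,
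\[
  \|\tilde\mu-\pi_d\|_1\le(1+\delta_{I'})(1+\delta_{I''})-1+6/q.
\]
If $r_d=2r_{d/2}$, then $\mu_I=\tilde\mu$. Otherwise $r_d>0$, and by \eqref{eq:p} every
admissible point has
\[
  q^{r_d}p(x-y_I)\le q^{r_d-\eta_d+w_d/\Lambda}\le1/q.
\]
Apply Lemma~\ref{lem:hash} for each $j$, with the weights $q^{2r_{d/2}}p(x-y_I)$ on the
admissible points of $F_{I'}\times F_{I''}$ with $\|x-y_I\|^2=j$. This gives
\[
  \E\|\mu_I-\tilde\mu\|_1
  \le\sum_j\Bigl(\sqrt{\tilde\mu(j)/q}+\sqrt{d/q}\;\tilde\mu(j)\Bigr)
  \le\sqrt{2n^5/q}+2\sqrt{n/q}\le2n^{-7/2}.
\]
So $\|\mu_I-\tilde\mu\|_1\le n^{-2}$ except with probability $2n^{-3/2}$, and then
\eqref{eq:delta} holds for $I$. A union bound over the fewer than $n$ nodes with
$d\ge2$ proves the claim. No independence between the nodes of one level is needed.

\emph{The last checks.} Let $I$ be a block of length $d$. Consider the points of $F_I$
with $d/2\le u(x-y_I)\le d/2+2$. By Lemma~\ref{lem:gauss} and \eqref{eq:delta} they
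contribute at least $c/(2\sqrt n)$ to $\mu_I$. Each of them contributes at most
$q^{r_d-\eta_d}$. So there are at least $cq^{\eta_d-r_d}/(2\sqrt n)$ of them.

If $t_d=r_d$, they all lie in $Q_d$. Otherwise $t_d\le\eta_d-1$, and the expected
number of zeros of $g_d$ among them is at least $cq/(2\sqrt n)$. By
Lemma~\ref{lem:hash} there is a zero, except with probability $O(n/q)$. With
probability $1-o(1)$ every block therefore has a point of $Q_d$ with
$u(x-y_I)\le d/2+2$. Concatenating these points proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Round $y\in\R^n$ to $\Z^n$ and apply Lemma~\ref{lem:cover}. Rounding and the shift by
$(s/N)e_1$ together change $u$ by less than $1$. So some $x\in X$ has
$u(x-y)\le n/2+2B+1$. Since $t_d>\eta_d-3$,
\[
  \dens X\le Nq^{3B}\sigma^{-n}e^{-n/2}.
\]
By \eqref{eq:basic}, $\Theta(X)\le Nq^{3B}e^{2B+1}$. The bound on the density follows
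from \eqref{eq:N} and $B\Lambda=O(n^{1/3}\ln^{2/3}n)$.

A cut passes through at most one node of each length and at most one block. By
Lemma~\ref{lem:checks} each $X_s$ has width at most $N$, so $X$ has width at most $N^2$.
All algorithmic claims reduce to linear algebra over $\F_q$.
\end{proof}

\section*{Open questions}

Theorem~\ref{thm:main} identifies only the leading term. It remains possible that
non-lattices beat lattices at every fixed large width, through terms of lower order.
The gap between the orders $n$ and $n\ln n$ for unrestricted coverings is also
untouched by our results.

The density in Theorem~\ref{thm:explicit} is at least the product of two costs, one
for each seed in the union and one for each block. Balancing them produces the
exponent $\frac13$. By Theorem~\ref{thm:main}(a), a substantially thinner covering must
have a larger width.

\begin{question}
Can sphere coverings of $\R^n$ with density polynomial in $n$ be constructed in
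deterministic polynomial time?
\end{question}

\section*{Tool and computational resource disclosure}

This paper was written by an AI language model. None of the proofs relies on a
computer calculation.

\end{document}
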